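\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Icosahedral maxima of the cubic moment for spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem, going back to Busse, of maximizing the mean value of $u^3$ over the real spherical harmonics $u$ of degree $\ell$ on $\mathbb S^2$ with mean square one. We find the exact maximum for every even $\ell\le 12$ and show that for $\ell=6,10,12$ it is attained by the icosahedral harmonic. In particular, the bond-orientational invariant of Steinhardt, Nelson, and Ronchetti satisfies $|\widehat W_6|\le 11/\sqrt{4199}$, with equality only for icosahedral symmetry. The proofs use linear programming bounds supported on the degrees in which the symmetry group has no invariants. Furthermore, we obtain the best constant over all degrees: every non-constant Laplace eigenfunction on $\mathbb S^2$ with mean square one has cubic moment at most $20\sqrt{143}/323$, and the icosahedral harmonic of degree six is the only extremal function.
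\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the rotation invariant probability measure on $\mathbb S^2\subset\mathbb R^3$, and let $\mathcal H_\ell\subset L^2(\sigma)$ be the space of real spherical harmonics of degree $\ell\ge1$. We call $u\in\mathcal H_\ell$ {\em normalized} if $\int u^2\,d\sigma=1$.

\begin{definition}
The {\em cubic moment} of $u\in\mathcal H_\ell$ and the {\em maximal cubic moment} of degree $\ell$ are
\[
S(u):=\int_{\mathbb S^2}u^3\,d\sigma,\qquad S_\ell:=\max\{|S(u)|: u\in\mathcal H_\ell \text{ is normalized}\}.
\]
\end{definition}

Since $S_\ell=0$ for odd $\ell$, only even degrees are of interest. For these, $S$ is the only rotation invariant cubic form on $\mathcal H_\ell$, up to a factor. It is therefore the leading nonlinear term when spherical symmetry is broken by a mode of degree $\ell$, whatever the underlying model. The problem of maximizing it appeared in 1975 in the work of Busse \cite{Bu} on convection in spherical shells (see also Sattinger \cite{Sa}). In 1983 Steinhardt, Nelson, and Ronchetti \cite{SNR} introduced the same form, in another normalization, as a measure of local order in liquids and glasses.

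\begin{definition}[\cite{SNR}]
The {\em third-order bond-orientational invariant} of $u=\sum_m Q_mY_{\ell m}\in\mathcal H_\ell\setminus\{0\}$ is given in terms of Wigner's $3j$ symbols by
\[
\widehat W_\ell(u):=\Big(\sum_m|Q_m|^2\Big)^{-3/2}\sum_{m_1+m_2+m_3=0}
\begin{pmatrix}\ell&\ell&\ell\\ m_1&m_2&m_3\end{pmatrix}Q_{m_1}Q_{m_2}Q_{m_3}.
\]
\end{definition}

By Gaunt's formula, for normalized $u$ we have
\begin{equation}\label{kappa}
S(u)^2=(2\ell+1)\,\kappa_\ell\,\widehat W_\ell(u)^2,\qquad
\kappa_\ell:=\frac{(2\ell+1)^2}{2}\int_{-1}^1P_\ell(t)^3\,dt,
\end{equation}
where $P_\ell$ is the Legendre polynomial with $P_\ell(1)=1$.

The icosahedral harmonic of degree six, for which $|\widehat W_6|=11/\sqrt{4199}$, was singled out as the presumed maximizer in \cite{Bu} and \cite{SNR}. Matthews \cite{Ma} computed branches of critical points for the even degrees $\ell\le12$ and found that the icosahedral one is preferred for $\ell=6$, $10$, and $12$. The stability of these states has also been studied in connection with viral capsids \cite{DXKRB}. Comparing the known critical points does not give an upper bound on all of $\mathcal H_\ell$, and to our knowledge global maximality has not been proved in any of these three degrees. For large eigenvalues, Wang and Zhang \cite{WZ} recently studied the decay of cubic moments of eigenfunctions on surfaces, and constructed spherical harmonics with cubic moment at least $c\,\ell^{-1/6}$. Our concern is with exact constants.

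In this paper we determine $S_\ell$ for all even $\ell\le12$ and confirm the icosahedral maxima. In degree six we obtain
\begin{equation}\label{W6}
|\widehat W_6(u)|\le\frac{11}{\sqrt{4199}},
\end{equation}
with equality only for icosahedral harmonics. We then show that no other degree does as well. Namely, every non-constant real eigenfunction of the Laplacian on $\mathbb S^2$ satisfies the sharp inequality
\begin{equation}\label{main}
\Big|\int_{\mathbb S^2}u^3\,d\sigma\Big|\le\frac{20\sqrt{143}}{323}\Big(\int_{\mathbb S^2}u^2\,d\sigma\Big)^{3/2}.
\end{equation}
We do not find the individual values $S_\ell$ for even $\ell\ge14$, and we do not classify the maximizers for $\ell=10$ and $12$.

Our bounds are linear programming bounds in the sense of Delsarte, Goethals, and Seidel \cite{DGS}. The constraints come from pairing the factors of $u\otimes u\otimes u\otimes u$ in different ways. This principle was applied to triple products of eigenfunctions by Bernstein and Reznikov \cite{BR}, and it underlies the bootstrap bounds of Bonifacio and Hinterbichler \cite{BH} and of Kravchuk, Maz\'a\v c, and Pal \cite{KMP}. To make the bounds sharp we pass over the degrees that carry icosahedral invariants and use higher degrees that carry none. Certificates of this type were employed by Cohn and Kumar \cite{CK} for the energy of the $600$-cell, and by Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{BDHSS}, who located the minima of the potentials of the icosahedron by means of its vanishing eighth moment.

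The paper is organized as follows. Section \ref{prel} attaches a sequence of non-negative moments to a harmonic and derives the linear programming bound. Section \ref{low} contains the first main result, Theorem \ref{thm-low}, which gives $S_\ell$ for $\ell\le12$. The maximizers of degree six are classified in Section \ref{class}. In Section \ref{high} we bound $S_\ell$ uniformly for $\ell\ge14$ and obtain the second main result, Theorem \ref{thm-all}, which is the inequality \eqref{main}.

\section{Preliminaries}\label{prel}

Throughout, $\ell\ge2$ is even, $n:=2\ell$, $d:=2\ell+1$, and $u\in\mathcal H_\ell$ is normalized.

\subsection{Legendre polynomials and invariant harmonics}
We need the classical expansions (see \cite{AAR})
\begin{equation}\label{leg1}
P_L(1+2s)=\sum_{j=0}^L\binom Lj^2s^j(1+s)^{L-j}=\sum_{j\ge0}b_{L,j}s^j,\qquad b_{L,j}:=\binom Lj\binom{L+j}j,
\end{equation}
\begin{equation}\label{leg2}
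\Big(\frac{1+x}2\Big)^n=\sum_{L=0}^n\nu_LP_L(x),\qquad \nu_L:=\frac{(2L+1)\,(n!)^2}{(n-L)!\,(n+L+1)!}.
\end{equation}
Adams' formula for the integral of a product of three Legendre polynomials gives
\begin{equation}\label{adams}
\kappa_{2k}=\frac{(4k+1)^2}{6k+1}\binom{2k}k^3\binom{6k}{3k}^{-1}.
\end{equation}

\begin{lemma}\label{lem-kappa}
For every even $\ell$ we have $\kappa_\ell<8/(\pi\sqrt3)<1.4703$.
\end{lemma}

\begin{proof}
With $v=4k+3$, formula \eqref{adams} gives $\kappa_{2k+2}/\kappa_{2k}=p(v)/p(-v)$, where $p(v)=(v^2+v-2)^2(9v^2-18v+5)$. The odd part of $p$ is $28v^3-92v$, which is positive for $v\ge3$. Thus $\kappa_{2k}$ increases, and its limit is $8/(\pi\sqrt3)$ by Stirling's formula.
\end{proof}

For the rotation groups of the octahedron and the icosahedron, the dimension of the space of invariant harmonics of degree $L$ is the coefficient of $t^L$ in
\begin{equation}\label{molien}
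\frac{1+t^9}{(1-t^4)(1-t^6)}\qquad\text{and}\qquad\frac{1+t^{15}}{(1-t^6)(1-t^{10})},
\end{equation}
respectively \cite{Me}. Hence, up to rotation and sign, there is one normalized {\em octahedral harmonic} of degree $4$ and one normalized {\em icosahedral harmonic} of each of the degrees $6$, $10$, $12$. There are no octahedral invariants of degree $2$ and no icosahedral invariants of degrees $2$, $4$, $8$, $14$.

\subsection{Moments of a harmonic}
By the Clebsch--Gordan rule, $\mathcal H_\ell\otimes\mathcal H_\ell$ is the orthogonal sum of one copy of each of $\mathcal H_0,\dots,\mathcal H_n$. Let $\Pi_0,\dots,\Pi_n$ be the corresponding projections.

\begin{definition}
The {\em weights} and the {\em moments} of $u$ are the non-negative numbers
\[
w_L:=\|\Pi_L(u\otimes u)\|^2,\qquad y_L:=w_L/\nu_L,\qquad 0\le L\le n.
\]
\end{definition}

We have $\sum_Lw_L=1$ and $w_0=1/d$, so $y_0=1$. The components with odd $L$ are antisymmetric, so $w_L=0$ for odd $L$. If $u$ is invariant under a group of rotations, then so is $\Pi_L(u\otimes u)$. Therefore $y_L=0$ whenever that group has no invariants in $\mathcal H_L$.

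\begin{lemma}\label{lem-CS}
We have $S(u)^2\le\kappa_\ell w_\ell$. Equality holds if and only if the orthogonal projection of $u^2$ onto $\mathcal H_\ell$ is a multiple of $u$.
\end{lemma}

\begin{proof}
Let $M:\mathcal H_\ell\otimes\mathcal H_\ell\to\mathcal H_\ell$ send $f\otimes g$ to the projection of $fg$. By Schur's lemma, $M^*M=c\,\Pi_\ell$ for some $c$. Taking traces in an orthonormal basis $\{Y_i\}$ and using the addition formula, we get
\[
cd=\sum_{i,j,k}\Big(\int Y_iY_jY_k\,d\sigma\Big)^2=d^3\iint P_\ell(x\cdot y)^3\,d\sigma(x)\,d\sigma(y)=d\,\kappa_\ell .
\]
Hence $\|M(u\otimes u)\|^2=\kappa_\ell w_\ell$. Now apply the Cauchy--Schwarz inequality to $S(u)=\langle M(u\otimes u),u\rangle$.
\end{proof}

\subsection{Harmonics and binary forms}\label{binary}
Let $V:=\mathcal H_\ell\otimes\mathbb C$, and extend the inner product bilinearly to $V$ and its tensor powers. For $\xi=(x,y)\in\mathbb C^2$ consider the isotropic vector $\zeta(\xi):=(x^2-y^2,\,i(x^2+y^2),\,-2xy)$ and the harmonic $e_\xi(\,\cdot\,):=c\,(\zeta(\xi)\cdot\,\cdot\,)^\ell\in V$. The map $\xi\mapsto e_\xi$ is equivariant under $SU(2)\to SO(3)$, and its image spans $V$. Thus $\langle e_\xi,e_\eta\rangle$ is a non-zero invariant form of bidegree $(n,n)$, and we may choose the constant $c$ so that
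\[
\langle e_\xi,e_\eta\rangle=[\xi,\eta]^n,\qquad[\xi,\eta]:=\det(\xi,\eta).
\]
Pairing with $e_{\xi_1}\otimes\dots\otimes e_{\xi_r}$ identifies $V^{\otimes r}$ with the space of forms of degree $n$ in each of $\xi_1,\dots,\xi_r$. For $r=4$ put
\[
A:=[\xi_1,\xi_2][\xi_3,\xi_4],\qquad B:=[\xi_1,\xi_3][\xi_4,\xi_2],\qquad C:=[\xi_1,\xi_4][\xi_2,\xi_3].
\]
Then $A+B+C=0$, and the forms of degree $n$ on this plane have the basis
\begin{equation}\label{ZL}
Z_L(A,B,C):=A^nP_L\Big(\frac{C-B}A\Big)=\sum_jb_{L,j}A^{n-j}C^j,\qquad0\le L\le n.
\end{equation}
Every such form $F$ corresponds to a tensor $t_F\in V^{\otimes4}$, and we define $\varphi(F):=\langle t_F,u^{\otimes4}\rangle$.

\begin{lemma}\label{lem-phi}
The functional $\varphi$ is invariant under all permutations of $A,B,C$. Moreover,
\begin{equation}\label{proj}
\langle\Pi_L(e_{\xi_1}\otimes e_{\xi_2}),e_{\xi_3}\otimes e_{\xi_4}\rangle=\nu_LZ_L(A,B,C),
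\end{equation}
and consequently $\varphi(Z_L)=y_L$.
\end{lemma}

\begin{proof}
The transpositions $\xi_1\leftrightarrow\xi_2$ and $\xi_2\leftrightarrow\xi_3$ send $(A,B,C)$ to $-(A,C,B)$ and $-(B,A,C)$. Since $n$ is even and $u^{\otimes4}$ is symmetric, the first claim follows.

The left-hand sides of \eqref{proj} add up to $B^n$, and by \eqref{leg2} so do the right-hand sides. It therefore suffices to show that $Z_L$, as a form in $\xi_1,\xi_2$, lies in the $L$-th component of $V\otimes V$. By \eqref{leg1},
\[
Z_L=A^{n-L}\sum_j\binom Lj^2C^j(-B)^{L-j}.
\]
The last sum is the coefficient of $s^Lt^L$ in $G(s\xi_1+t\xi_2)$, where $G(\xi):=[\xi,\xi_3]^L[\xi,\xi_4]^L$. Taking this coefficient and multiplying it by $[\xi_1,\xi_2]^{n-L}$ is an equivariant map from the binary forms of degree $2L$ to $V\otimes V$. Its image lies in the $L$-th component.
\end{proof}

\subsection{The linear programming bound}
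For even $k\ge2$ define the integers
\begin{equation}\label{Ek}
E_k(L):=b_{L,k}+b_{L,n-k}+\sum_{j=1}^k(-1)^j\binom{n-j}{k-j}b_{L,j}.
\end{equation}

\begin{definition}
Let $T\subset\{2,4,\dots,n-2\}\setminus\{\ell\}$. A {\em certificate with index set $T$} is a family of positive numbers $c_L$, $L\in T\cup\{\ell\}$, such that
\begin{equation}\label{cert}
\sum_Lc_LE_k(L)=0,\qquad k=2,4,\dots,2\lfloor\ell/3\rfloor .
\end{equation}
\end{definition}

\begin{proposition}\label{LP}
If $\{c_L\}$ is a certificate with index set $T$, then every normalized $u\in\mathcal H_\ell$ satisfies
\begin{equation}\label{sumrule}
\sum_Lc_Ly_L=\sum_Lc_L.
\end{equation}
Consequently,
\begin{equation}\label{LPbound}
S(u)^2\le\kappa_\ell\,\nu_\ell\,y_\ell^*,\qquad y_\ell^*:=\frac1{c_\ell}\sum_Lc_L.
\end{equation}
Equality holds in \eqref{LPbound} if and only if $y_L=0$ for all $L\in T$ and the projection of $u^2$ onto $\mathcal H_\ell$ is a multiple of $u$.
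\end{proposition}

\begin{proof}
The form $F:=\sum_Lc_L(Z_L-Z_0)$ is symmetric in $B$ and $C$. Hence
\[
\widetilde F:=F(A,B,C)+F(B,A,C)+F(C,B,A)
\]
is symmetric in all three variables, and $\varphi(\widetilde F)=3\varphi(F)$. As $A+B+C=0$, the fundamental theorem on symmetric polynomials gives
\[
\widetilde F=\sum_{i=0}^{\lfloor\ell/3\rfloor}\gamma_i\,(ABC)^{2i}(A^2+B^2+C^2)^{\ell-3i}.
\]
Substitute $(A,B,C)=(1,-1-t,t)$. The polynomial multiplying $\gamma_i$ vanishes at $t=0$ to order exactly $2i$. So $\widetilde F=0$ as soon as the coefficients of $t^0,t^2,\dots,t^{2\lfloor\ell/3\rfloor}$ in $\widetilde F$ vanish.

By \eqref{ZL}, the contribution of $Z_L-Z_0$ to $\widetilde F$ is
\[
\sum_{j=1}^Lb_{L,j}\big(t^j+(-t)^j(1+t)^{n-j}+t^{n-j}\big).
\]
It has no constant term, because $L<n$, and its coefficient of $t^k$ is $E_k(L)$. Thus \eqref{cert} implies $\widetilde F=0$. Then $\varphi(F)=0$, which is \eqref{sumrule}. The remaining claims follow from $y_L\ge0$ and Lemma \ref{lem-CS}.
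\end{proof}

\section{Maxima of the cubic moment: $\ell\le12$ case}\label{low}

The main result of this section is that the bound \eqref{LPbound} is attained in each even degree up to $12$. The certificates and the maximizers are given in separate subsections.

\begin{theorem}\label{thm-low}
For $\ell=2,4,\dots,12$ the maximal cubic moment $S_\ell$ is as shown in Table \ref{tab1}, and it is attained by the harmonic indicated there. In particular, the icosahedral harmonics of degrees $6$, $10$, and $12$ are global maximizers of $|S|$, and \eqref{W6} holds.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\ell$&$\kappa_\ell$&$\nu_\ell$&$y_\ell^*$&$S_\ell=(\kappa_\ell\nu_\ell y^*_\ell)^{1/2}$&$\max|\widehat W_\ell|$&Maximizer\\ \hline
$2$&$\frac{10}7$&$\frac27$&$1$&$\frac{2\sqrt5}7\approx0.6389$&$0.2390$&zonal\\
$4$&$\frac{1458}{1001}$&$\frac{14}{143}$&$\frac73$&$\frac{18\sqrt{21}}{143}\approx0.5768$&$0.1593$&octahedral\\
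$6$&$\frac{5200}{3553}$&$\frac{11}{323}$&$11$&$\frac{20\sqrt{143}}{323}\approx0.7404$&$0.1698$&icosahedral\\
$8$&$\frac{8330}{5681}$&$\frac{26}{2185}$&$13$&$\frac{14\sqrt{221}}{437}\approx0.4763$&$0.0954$&dihedral\\
$10$&$\frac{49009212}{33393355}$&$\frac{1292}{310155}$&$\frac{154375}{3468}$&$\frac{4410\sqrt{1729}}{351509}\approx0.5217$&$0.0940$&icosahedral\\
$12$&$\frac{21344400}{14535931}$&$\frac{437}{299367}$&$\frac{160402599}{954845}$&$\frac{357588\sqrt{595}}{14535931}\approx0.6001$&$0.0990$&icosahedral\\ \hline
\end{tabular}
\medskip
\caption{Maximal cubic moments in the even degrees $\ell\le12$. Decimals are approximate.}\label{tab1}
\end{table}

\subsection{The certificates}
For $\ell=2$ the conditions \eqref{cert} are void, and we take $T=\emptyset$ and $c_2=1$. For the other degrees, Table \ref{tab2} lists the numbers $c_L$ together with the integers \eqref{Ek}. In each block the column $c_L$ is orthogonal to every column $E_k(L)$, which is \eqref{cert}. For example, the identities \eqref{sumrule} for $\ell=4$, $6$, and $8$ read
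\begin{equation}\label{examples}
3y_4+4y_2=7,\qquad11y_6+109y_2+y_8=121,\qquad y_8+12y_4=13,
\end{equation}
respectively. By Proposition \ref{LP}, the values in Table \ref{tab1} are upper bounds for $S_\ell$. It remains to show that they are attained.

\begin{table}[ht]
\small
\begin{tabular}{|c|c|r|r|r|r|r|}
\hline
$\ell$&$L$&$c_L$&$E_2(L)$&$E_4(L)$&$E_6(L)$&$E_8(L)$\\ \hline
$4$&$2$&$4$&$-30$&&&\\
&$4$&$3$&$40$&&&\\ \hline
$6$&$2$&$109$&$-54$&$-720$&&\\
&$6$&$11$&$378$&$3150$&&\\
&$8$&$1$&$1728$&$43830$&&\\ \hline
$8$&$4$&$12$&$-120$&$-2590$&&\\
&$8$&$1$&$1440$&$31080$&&\\ \hline
$10$&$2$&$457425$&$-102$&$-4896$&$-51408$&\\
&$4$&$10239933$&$-200$&$-7850$&$-43960$&\\
&$8$&$922250$&$1152$&$35232$&$-19728$&\\
&$10$&$267036$&$3850$&$184800$&$1708740$&\\
&$14$&$231$&$17850$&$3385550$&$153947240$&\\ \hline
$12$&$2$&$3329789580$&$-126$&$-9240$&$-158004$&$-1023264$\\
&$4$&$35600378121$&$-280$&$-17430$&$-187530$&$-697680$\\
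&$8$&$8718252885$&$864$&$38808$&$-112728$&$-1606770$\\
&$12$&$285498655$&$8424$&$810810$&$17911894$&$59554638$\\
&$14$&$26457860$&$17010$&$3078810$&$116080006$&$954362286$\\ \hline
\end{tabular}
\medskip
\caption{Certificates for Theorem \ref{thm-low}.}\label{tab2}
\end{table}

\subsection{The degrees $2$ and $4$}
Let $u$ be a zonal harmonic of degree $2$. The projection of $u^2$ onto $\mathcal H_2$ is zonal about the same axis, so it is a multiple of $u$, and equality holds in \eqref{LPbound}.

Let $u$ be the octahedral harmonic of degree $4$. By \eqref{molien} we have $y_2=0$, and $u$ spans the octahedral invariants in $\mathcal H_4$. The projection of $u^2$ onto $\mathcal H_4$ is such an invariant, so equality holds again.

\subsection{The degrees $6$, $10$, and $12$ -- icosahedral harmonics}
In these three degrees the index set of the certificate is contained in $\{2,4,8,14\}$. By \eqref{molien}, the corresponding moments of the icosahedral harmonic $u$ vanish. The projection of $u^2$ onto $\mathcal H_\ell$ is an icosahedral invariant, and the space of these invariants is spanned by $u$. Both conditions for equality in Proposition \ref{LP} are therefore met.

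\subsection{The degree $8$ -- dihedral harmonics}
Let $t$ be the height and $\phi$ the longitude on $\mathbb S^2$. Put $U:=\sqrt{17}\,P_8(t)$, and let $W\in\mathcal H_8$ be the normalized multiple of either
\[
(1-t^2)^3(15t^2-1)\cos6\phi\qquad\text{or}\qquad(1-t^2)^{5/2}(5t^3-t)\cos5\phi .
\]
Integration in $\phi$ shows that $\int U^2W\,d\sigma=\int W^3\,d\sigma=0$. Integration of polynomials in $t$ gives, for both choices of $W$,
\[
\int U^3\,d\sigma=\frac{490\sqrt{17}}{5681},\qquad\int UW^2\,d\sigma=\frac{35\sqrt{17}}{437}.
\]
Hence the normalized harmonic $u:=(\sqrt{13}\,U+\sqrt{12}\,W)/5$ satisfies
\[
S(u)=\frac{\sqrt{221}}{125}\Big(13\cdot\frac{490}{5681}+36\cdot\frac{35}{437}\Big)=\frac{14\sqrt{221}}{437}.
\]
This completes the proof of Theorem \ref{thm-low}.\hfill$\Box$

\section{Classification of the maxima when $\ell=6$}\label{class}

The certificate for $\ell=6$ involves the eighth moment. This leads to the classical characterization of the icosahedral form by the vanishing of its fourth transvectant (see \cite{Go}). We include the short argument for the case we need.

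\begin{theorem}\label{thm-unique}
A normalized $u\in\mathcal H_6$ satisfies $|S(u)|=S_6$ if and only if it is invariant under the rotation group of a regular icosahedron.
\end{theorem}

\begin{proof}
Sufficiency was shown in Section \ref{low}. Suppose that $|S(u)|=S_6$, so that $y_8=0$ by Proposition \ref{LP}. Consider the binary form
\[
f(x,y):=\langle u,e_{(x,y)}\rangle=\sum_{j=0}^{12}f_jx^{12-j}y^j .
\]
Up to a factor, the only equivariant map from $V\otimes V$ to the binary forms of degree $16$ is the fourth transvectant. Thus $y_8=0$ means that
\[
Q(f):=f_{xxxx}f_{yyyy}-4f_{xxxy}f_{xyyy}+3f_{xxyy}^2=0,
\]
and this equation is preserved by $GL_2(\mathbb C)$. Since $u$ is real and $\zeta(-\bar y,\bar x)=-\overline{\zeta(x,y)}$, the zeros of $f$ on the Riemann sphere come in antipodal pairs of equal multiplicity. In particular, no multiplicity exceeds $6$.

After a linear substitution, we may assume that $y=0$ is a zero of $f$ of multiplicity $k$, where $1\le k\le6$. We have
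\[
Q(x^{12-k}y^k)=540\,k(k-1)(12-k)(11-k)\,x^{20-2k}y^{2k-4},
\]
so the lowest power of $y$ in $Q(f)$ forces $k=1$. Scaling $f$ and replacing $x$ by $x+cy$, we arrange that $f_0=0$, $f_1=1$, and $f_2=0$. For $3\le j\le12$, the coefficient of $x^{19-j}y^{j-3}$ in $Q(f)$ is
\[
11880\,j(j-1)(j-2)(j-6)\,f_j+(\text{a polynomial in }f_2,\dots,f_{j-1}).
\]
Hence $f$ is determined by $f_6$. On the other hand, for $\beta\ne0$ the form
\[
x^{11}y+11\beta\,x^6y^6-\beta^2xy^{11}
\]
is a rescaling of Klein's icosahedral form \cite{Kl}. It is annihilated by $Q$, because there is no icosahedral invariant in $\mathcal H_8$, and by continuity the same is true for $\beta=0$. So $f$ is one of these forms, and $\beta\ne0$ by the bound on the multiplicities.

We return to the original coordinates. We have shown that the group $\Gamma$ of M\"obius transformations preserving the zeros of $f$ is conjugate to the icosahedral group. It therefore fixes exactly one point of the ball model of hyperbolic $3$-space. The antipodal map normalizes $\Gamma$, so this point is the center of the ball, and $\Gamma$ consists of rotations. These rotations multiply $f$ by a character of $\Gamma\cong A_5$, which must be trivial. Thus $f$, and with it $u$, is $\Gamma$-invariant.
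\end{proof}

\section{Maxima of the cubic moment: $\ell\ge14$ case}\label{high}

In this section we show that all remaining degrees stay below $S_6$, which gives our second main result.

\begin{theorem}\label{thm-all}
Let $u$ be a normalized real spherical harmonic on $\mathbb S^2$ of any positive degree. Then
\[
|S(u)|\le\frac{20\sqrt{143}}{323}.
\]
Equality holds if and only if $u$ is an icosahedral harmonic of degree six.
\end{theorem}

We use a single identity, which expresses $w_\ell$ as an average of certain numbers $R_J$ with respect to the weights $w_J$. The main work is an explicit bound on $R_J$ that is uniform in $\ell$.

\subsection{A recoupling identity}
Put
\[
a_J:=d^2-J^2,\qquad g_J:=d^2-1-2J(J+1),
\]
so that $a_{n+1}=0$ and $a_J+a_{J+1}-g_J=d^2$. The numbers $R_J$ below are, up to sign, $d$ times Wigner's $6j$ symbols with five entries equal to $\ell$, and \eqref{rec} is a case of their known recurrence \cite{SG}. We derive it in our notation.

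\begin{lemma}\label{lem-rec}
We have $w_\ell=\sum_{J=0}^nR_Jw_J$, where $R_0=1$, $R_1=1/2$, and
\begin{equation}\label{rec}
(J+1)a_{J+1}R_{J+1}+Ja_JR_{J-1}=\tfrac12(2J+1)g_JR_J,\qquad1\le J\le n,
\end{equation}
with the convention $R_{n+1}=0$.
\end{lemma}

\begin{proof}
Define $R_J$ by the expansion
\begin{equation}\label{cross}
\nu_\ell Z_\ell(B,A,C)=\sum_{J=0}^nR_J\nu_JZ_J(A,B,C).
\end{equation}
Applying $\varphi$ gives the formula for $w_\ell$. By \eqref{proj}, the left-hand side of \eqref{cross} is the tensor $\Pi_\ell$ with its second and third slots exchanged, and the right-hand side is $\sum_JR_J\Pi_J$. Contracting the first slot with the second and the third with the fourth, we get $\operatorname{tr}\Pi_\ell=dR_0$. So $R_0=1$.

For $(A,B,C)=(1,-\frac{1+x}2,\frac{x-1}2)$ the identity \eqref{cross} becomes
\[
\psi(x):=\nu_\ell\Big(\frac{1+x}2\Big)^nP_\ell\Big(\frac{3-x}{1+x}\Big)=\sum_JR_J\nu_JP_J(x).
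\]
Legendre's equation for $P_\ell$ transforms into $\mathcal L\psi=0$, where
\[
\mathcal L\psi:=(1+x)\big((x^2-1)\psi'\big)'-(2n+1)(x^2-1)\psi'+\Big(n^2x-\frac{d^2-1}2\Big)\psi .
\]
The standard formulas for $xP_J$ and $(x^2-1)P_J'$ yield
\[
\mathcal LP_J=\frac{(J+1)(d-J-1)^2}{2J+1}P_{J+1}-\frac{g_J}2P_J+\frac{J(d+J)^2}{2J+1}P_{J-1}.
\]
We equate the coefficient of $P_J$ in $\mathcal L\psi$ to zero and use
\[
\frac{\nu_{J+1}}{2J+3}=\frac{d-J-1}{d+J+1}\cdot\frac{\nu_J}{2J+1}.
\]
This gives $R_1=1/2$ for $J=0$, and \eqref{rec} for $J\ge1$.
\end{proof}

\subsection{Tur\'an determinants}
We estimate $R_J$ by means of a monotone Tur\'an determinant, a familiar device for three-term recurrences (see, e.g., \cite{Sz}). Put
\[
p_J:=\sqrt{2J+1}\,R_J,\qquad q_J:=(2J+1)R_J,\qquad\theta_J:=\frac{2J}{\sqrt{4J^2-1}},\qquad\alpha_J:=\theta_Ja_J .
\]
The numbers $\theta_J$, $J\ge1$, decrease and exceed $1$. The recurrence \eqref{rec} takes the symmetric form
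\begin{equation}\label{recp}
\alpha_{J+1}p_{J+1}+\alpha_Jp_{J-1}=g_Jp_J .
\end{equation}
Define
\[
\Delta_J:=\alpha_J\alpha_{J+1}(p_J^2-p_{J-1}p_{J+1}),\quad1\le J\le n,\qquad\Delta_{n+1}:=0 .
\]

\begin{lemma}\label{lem-turan}
We have $\Delta_1\ge\Delta_2\ge\dots\ge\Delta_n=0$, and the following hold.
\begin{itemize}
\item[(a)] For $2\le J\le n$,
\[
\Delta_{J-1}\ge\frac{a_J}{4a_{J-1}}\big(3d^4-d^2-(d^2+1)(2J-1)^2\big)(2J+1)R_J^2 .
\]
\item[(b)] For $2\le J\le n$, with $\varepsilon_J:=(4d^2-1)/((2J-1)(2J+3))$,
\[
d^4(2J+1)^2R_J^2\le(a_J+a_{J+1}+2\varepsilon_J)\,\Delta_{J-1}.
\]
\item[(c)] For even $J$ with $6\le J\le n$,
\[
\Delta_2\ge\Big(1+\frac13\log\frac{a_2}{a_{J-2}}\Big)\Delta_{J-1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $1\le J\le n-1$. Eliminating $p_{J-1}$ and $p_{J+2}$ by \eqref{recp}, we find
\begin{align}
\Delta_J&=\alpha_{J+1}\big(\alpha_Jp_J^2-g_Jp_Jp_{J+1}+\alpha_{J+1}p_{J+1}^2\big),\label{D1}\\
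\Delta_{J+1}&=\alpha_{J+1}\big(\alpha_{J+1}p_J^2-g_{J+1}p_Jp_{J+1}+\alpha_{J+2}p_{J+1}^2\big).\notag
\end{align}
Since $\theta_J$ decreases, we have $\alpha_J-\alpha_{J+1}\ge(2J+1)\theta_{J+1}$ and $\alpha_{J+1}-\alpha_{J+2}\ge(2J+3)\theta_{J+1}$. Moreover,
\[
g_J-g_{J+1}=4(J+1)=2\theta_{J+1}\sqrt{(2J+1)(2J+3)}.
\]
Subtracting the two expressions, we obtain
\begin{equation}\label{mono}
\Delta_J-\Delta_{J+1}\ge\theta_{J+1}^2a_{J+1}(q_J-q_{J+1})^2.
\end{equation}
For $J=n$ both sides of \eqref{mono} vanish. This proves the monotonicity, and hence $\Delta_J\ge0$.

(a) Note that $4a_{J-1}a_J-g_{J-1}^2=3d^4-d^2-(d^2+1)(2J-1)^2$. We may assume that this number is positive. Write \eqref{D1} with $J-1$ in place of $J$ and minimize over $p_{J-1}$. As $\alpha_I\ge a_I$ for all $I$, this gives
\[
\Delta_{J-1}\ge\alpha_J\Big(\alpha_J-\frac{g_{J-1}^2}{4\alpha_{J-1}}\Big)p_J^2\ge a_J\Big(a_J-\frac{g_{J-1}^2}{4a_{J-1}}\Big)p_J^2 .
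\]

(b) Fix $J$ and put
\[
X:=q_J-q_{J-1},\quad Y:=q_J-q_{J+1},\quad\beta_-:=\frac{2J}{2J-1}a_J,\quad\beta_+:=\frac{2J+2}{2J+3}a_{J+1}.
\]
The recurrence reads $\beta_-q_{J-1}+\beta_+q_{J+1}=g_Jq_J$, that is,
\begin{equation}\label{XY}
\beta_-X+\beta_+Y=s\,q_J,\qquad s:=\beta_-+\beta_+-g_J=d^2+\varepsilon_J .
\end{equation}
Two consecutive instances of \eqref{mono} give
\begin{equation}\label{two}
(2J+1)(\Delta_{J-1}-\Delta_{J+1})\ge2J\beta_-X^2+(2J+2)\beta_+Y^2 .
\end{equation}
By \eqref{XY}, \eqref{two}, and the Cauchy--Schwarz inequality,
\[
s^2q_J^2\le\Big(\frac{2J+1}{2J-1}a_J+\frac{2J+1}{2J+3}a_{J+1}\Big)(\Delta_{J-1}-\Delta_{J+1}).
\]
The first factor on the right equals $a_J+a_{J+1}+2\varepsilon_J$. Since $s\ge d^2$ and $\Delta_{J+1}\ge0$, (b) follows.

(c) Let $4\le J\le n-1$, and keep the notation of (b). Since $\alpha_J\alpha_{J+1}\le\beta_-\beta_+$, we have
\[
(2J+1)\Delta_J=\alpha_J\alpha_{J+1}q_J^2-\beta_-\beta_+q_{J-1}q_{J+1}\le\beta_-\beta_+(q_J^2-q_{J-1}q_{J+1}).
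\]
We also have $|g_J|\le s$, $\beta_+\le s$, and $\beta_-\le2Js/(2J-1)$. So \eqref{XY} gives
\[
q_J^2-q_{J-1}q_{J+1}=\frac{\beta_-X^2+g_JXY+\beta_+Y^2}s\le\Big(\frac32+\frac1{2J-1}\Big)X^2+\frac32Y^2 .
\]
For $J\ge4$ we have $\beta_+\big(\frac32+\frac1{2J-1}\big)\le\frac32a_J$ and $\beta_-\le\frac{J+1}Ja_J$. Comparing with \eqref{two}, we conclude that $\Delta_J\le\frac{3a_J}{4J}(\Delta_{J-1}-\Delta_{J+1})$. As $\Delta_J\ge\Delta_{J+1}$, this implies
\[
\Delta_{J-1}\ge\Big(1+\frac{4J}{3a_J}\Big)\Delta_{J+1}.
\]
Now let $J\ge6$ be even, and apply the last inequality at the indices $I=4,6,\dots,J-2$. This gives $\Delta_2\ge\Delta_3\ge\big(1+\frac43\sum_II/a_I\big)\Delta_{J-1}$. Finally, $t/(d^2-t^2)$ is increasing, so
\[
\sum_I\frac I{a_I}\ge\frac12\int_2^{J-2}\frac{t\,dt}{d^2-t^2}=\frac14\log\frac{a_2}{a_{J-2}}.\qedhere
\]
\end{proof}

\subsection{A uniform bound and the proof of Theorem \ref{thm-all}}

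\begin{lemma}\label{lem-env}
Let $\ell\ge20$. Then $R_J\le0.43$ for all even $J$ with $2\le J\le n$, and $R_\ell\le0.235$.
\end{lemma}

\begin{proof}
Here $d\ge41$. With $D:=d^2-1$, the first steps of \eqref{rec} give
\[
R_2=-\frac{D+12}{8(D-3)},\qquad-3a_2a_3R_3=a_2^2+\frac5{16}(D^2-144),
\]
\[
4a_4R_4=\frac72(D-24)R_3-3a_3R_2 .
\]
Thus $-1/7<R_2<0$ and $R_3<-1/3$, and it follows that $R_4<0$. Moreover,
\begin{align*}
\Delta_2&=a_2a_3\Big(\frac{24}{\sqrt{21}}R_2^2-\frac{12}5R_3\Big)\\
&\le\frac{3(D+12)^2}{8\sqrt{21}}+\frac{4(D-3)^2}5+\frac{D^2-144}4\le1.132\,d^4 .
\end{align*}

Let $J\ge6$ be even and put $z:=(2J+1)/d$, so that $13/d\le z<2$. If $z\ge1.64$, then $J-2\ge0.759\,d$ and $a_2/a_{J-2}\ge2.352$. The factor in Lemma \ref{lem-turan}(c) is then at least $1.285$. Therefore
\begin{equation}\label{Dbound}
\Delta_{J-1}\le1.132\,d^4\ \text{ for all }z,\qquad\Delta_{J-1}\le0.881\,d^4\ \text{ for }z\ge1.64 .
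\end{equation}

Since $5/d^2<0.003$, Lemma \ref{lem-turan}(a) implies
\begin{equation}\label{hbound}
\Delta_{J-1}\ge d^4\,\frac{a_J}{a_{J-1}}\,h(z)\,R_J^2,\qquad h(z):=\frac{dz}4\Big(2.997-\Big(z-\frac2d\Big)^2\Big).
\end{equation}
The function $h$ is concave for $z\ge13/d$. Its values at the following four points increase with $d$, and evaluating them at $d=41$ we find
\[
h(13/d)\ge9.5,\qquad h(1)\ge21.4,\qquad h(1.64)\ge7.8,\qquad h(1.685)\ge5.52 .
\]
For $z\le1.685$ we have $a_{J-1}\ge d^2-(0.8425\,d-1.5)^2\ge14.3\,d$, and hence
\[
\frac{a_J}{a_{J-1}}=1-\frac{2J-1}{a_{J-1}}\ge0.88 .
\]
Now \eqref{Dbound} and \eqref{hbound} give
\[
R_J^2\le\frac{1.132}{0.88\cdot7.8}<0.17\quad\text{for }z\le1.64,
\]
\[
R_J^2\le\frac{0.881}{0.88\cdot5.52}<0.182\quad\text{for }1.64\le z\le1.685 .
\]
For $z\ge1.685$ we have $\varepsilon_J\le1.42$, and so $a_J+a_{J+1}+2\varepsilon_J\le d^2(2-z^2/2)+2.4$. Lemma \ref{lem-turan}(b) then gives
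\[
R_J^2\le0.881\Big(\frac2{z^2}-\frac12+\frac{2.4}{z^2d^2}\Big)\le0.881\cdot0.205<0.182 .
\]
In all three ranges $R_J^2<0.43^2$.

Finally, for $J=\ell$ we have $z=1$ and $a_J/a_{J-1}\ge1-4/(3d)\ge0.96$. Hence $R_\ell^2\le1.132/(0.96\cdot21.4)<0.235^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
The cubic moment vanishes in odd degrees, and the even degrees $\ell\le12$ are covered by Theorems \ref{thm-low} and \ref{thm-unique}. We claim that $w_\ell<0.372$ for every even $\ell\ge14$. Recall that the weights are non-negative, add up to $1$, and vanish for odd $J$, and that $w_0=1/d$.

For $\ell=14$, $16$, and $18$ we compute the rational numbers $R_J$ from \eqref{rec}. The two largest among $R_2,R_4,\dots,R_n$ are, to three decimals,
\[
\begin{array}{lll}
\ell=14:&R_6=0.334,&R_{24}=0.284;\\
\ell=16:&R_6=0.332,&R_{12}=0.254;\\
\ell=18:&R_6=0.330,&R_{30}=0.269.
\end{array}
\]
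By Lemma \ref{lem-rec}, $w_\ell\le w_0+0.34(1-w_0)\le0.34+0.66/29<0.372$.

For $\ell\ge20$, Lemmas \ref{lem-rec} and \ref{lem-env} give
\[
w_\ell\le w_0+0.235\,w_\ell+0.43\,(1-w_0-w_\ell).
\]
Thus $1.195\,w_\ell\le0.43+0.57/41$, and again $w_\ell<0.372$.

By Lemmas \ref{lem-kappa} and \ref{lem-CS}, for every even $\ell\ge14$ we now have
\[
S(u)^2\le\kappa_\ell w_\ell<1.4703\cdot0.372<0.547<\frac{57200}{104329}=\Big(\frac{20\sqrt{143}}{323}\Big)^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} G. E. Andrews, R. Askey, R. Roy, {\em Special Functions}, Cambridge University Press, 1999.

\bibitem{BR} J. Bernstein, A. Reznikov, Subconvexity bounds for triple $L$-functions and representation theory, {\em Ann. of Math.} 172 (2010), 1679--1718.

\bibitem{BH} J. Bonifacio, K. Hinterbichler, Bootstrap bounds on closed Einstein manifolds, {\em J. High Energy Phys.} 10 (2020), 069.

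\bibitem{BDHSS} P. G. Boyvalenkov, P. D. Dragnev, D. P. Hardin, E. B. Saff, M. M. Stoyanova, Universal minima of discrete potentials for sharp spherical codes, arXiv:2211.00092.

\bibitem{Bu} F. H. Busse, Patterns of convection in spherical shells, {\em J. Fluid Mech.} 72 (1975), 67--85.

\bibitem{CK} H. Cohn, A. Kumar, Universally optimal distribution of points on spheres, {\em J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{DGS} P. Delsarte, J.-M. Goethals, J. J. Seidel, Spherical codes and designs, {\em Geom. Dedicata} 6 (1977), 363--388.

\bibitem{DXKRB} S. Dharmavaram, F. Xie, W. Klug, J. Rudnick, R. Bruinsma, Orientational phase transitions and the assembly of viral capsids, arXiv:1701.04452.

\bibitem{Go} P. Gordan, {\em Vorlesungen \"uber Invariantentheorie}, Vol. II, Teubner, Leipzig, 1887.

\bibitem{Kl} F. Klein, {\em Vorlesungen \"uber das Ikosaeder}, Teubner, Leipzig, 1884.

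\bibitem{KMP} P. Kravchuk, D. Maz\'a\v c, S. Pal, Automorphic spectra and the conformal bootstrap, {\em Commun. Amer. Math. Soc.} 4 (2024), 1--63.

\bibitem{Ma} P. C. Matthews, Pattern formation on a sphere, {\em Phys. Rev. E} 67 (2003), 036206.

\bibitem{Me} B. Meyer, On the symmetries of spherical harmonics, {\em Canad. J. Math.} 6 (1954), 135--157.

\bibitem{Sa} D. H. Sattinger, Bifurcation from rotationally invariant states, {\em J. Math. Phys.} 19 (1978), 1720--1732.

\bibitem{SG} K. Schulten, R. G. Gordon, Exact recursive evaluation of $3j$- and $6j$-coefficients for quantum-mechanical coupling of angular momenta, {\em J. Math. Phys.} 16 (1975), 1961--1970.

\bibitem{SNR} P. J. Steinhardt, D. R. Nelson, M. Ronchetti, Bond-orientational order in liquids and glasses, {\em Phys. Rev. B} 28 (1983), 784--805.

\bibitem{Sz} R. Szwarc, Positivity of Tur\'an determinants for orthogonal polynomials, in {\em Harmonic Analysis and Hypergroups}, Birkh\"auser, Boston, 1998, 165--182.

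\bibitem{WZ} X. Wang, C. Zhang, Cubic moments of eigenfunctions on surfaces, arXiv:2610.16157.

\end{thebibliography}

\end{document}
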